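\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the Lu--Zheng bound\\ for powers of negative rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Lu and Zheng: if
$p>q\ge1$ are coprime, $\xi\neq0$, and $q>1$ or $\xi$ is irrational, then an
arc of $\R/\Z$ containing $\xi(-p/q)^n$ for all large $n$ has length at least
$(1+q/p-q^2/p^2)/p$. A convexity argument replaces their analysis of
forbidden binary words.
\end{abstract}

\section{Introduction}
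How short can an interval be if it contains the fractional parts of all terms
of a geometric progression? Mahler's problem \cite{Mahler}, which asks
whether $[0,1/2)$ can contain all the fractional parts $\{\xi(3/2)^n\}$ for
some $\xi>0$, is the best known instance of this question. For a non-integral
ratio $p/q>1$, Flatto, Lagarias, and Pollington \cite[Theorem~1.4]{FLP}
obtained the lower bound $1/p$. Their result was extended to algebraic ratios
and shifted progressions by Dubickas \cite{D1,D2}, and to linear recurrent
sequences by Chen, Ye, and Zheng \cite{CYZ}. For negative rational ratios, Lu
and Zheng \cite[Theorem~1.1]{LZ1} found the following stronger bound. The
purpose of this note is to simplify its proof.

\begin{theorem}[Lu--Zheng]\label{t:1}
Put $r=q/p$, where $p>q\ge1$ are integers. If $\xi$ is a nonzero real number,
irrational in case $q$ divides $p$, then every $\eta\in\R$ satisfies
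\begin{equation}\label{eq:1}
\limsup_{n\to\infty}\{\xi(-p/q)^n+\eta\}
-\liminf_{n\to\infty}\{\xi(-p/q)^n+\eta\}\ge\frac{1+r-r^2}{p}.
\end{equation}
\end{theorem}

As in \cite{LZ1}, this is a consequence of a sharp inequality for power series
with integer coefficients \cite[Theorem~1.2]{LZ1}, which we also reprove in
full.

\begin{theorem}[Lu--Zheng]\label{t:2}
Let $S=(s_n)_{n\ge0}$ be an integer sequence which is bounded and not
ultimately periodic. For $0<r<1$, the numbers
$u_n=\sum_{i\ge0}s_{n+i}(-r)^i$ satisfy
\begin{equation}\label{eq:2}
\limsup_{n\to\infty}u_n-\liminf_{n\to\infty}u_n\ge1+r-r^2.
\end{equation}
Equality is attained by a sequence $S$ that does not depend on $r$.
\end{theorem}

The proof of \eqref{eq:2} in \cite{LZ1} begins with a reduction to the
alphabet $\{0,1\}$. It then rules out four kinds of configurations of
subwords, each by its own polynomial inequality, recodes $S$ by the lengths of
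its runs of zeroes, and applies the Morse--Hedlund theorem \cite{MH} to the
recoded word. The sequel \cite{LZ2} uses a similar analysis to determine the
extremal sequences. It shows that they come from Sturmian words by doubling
each letter, and that the two ends of the extremal interval correspond to
words of the form $100W$ and $011W$.

We keep the reduction to two letters and need nothing else about the structure
of $S$. Evaluate infinite words as power series at $-r$. The new observation
(Lemma~\ref{l:between}) is that, for any word $W$ and any $j\ge1$,
\begin{center}
\emph{the value of $100W$ lies between the values of $1W$ and $10^jW$.}
\end{center}
Suppose that both letters can precede $W$. Going back from $0W$ to the
previous $1$, we meet a word $10^jW$. So an interval containing all the $u_n$
contains the value of $100W$, whether or not this word occurs. By symmetry it
contains the value of $011W$, and these two values differ by exactly
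$1+r-r^2$. The pigeonhole principle supplies such a $W$ up to an arbitrarily
small error, which is enough.

The remaining ingredients are adapted from earlier work. They are credited and
proved where they appear.

\section{Proof of Theorem \ref{t:2}}

Let $S$, $r$, and $u_n$ be as in the theorem. For $a\in\Z$, define
$f_a(x)=a-rx$. The sequence $(u_n)$ is bounded and
\begin{equation}\label{eq:rec}
u_n=f_{s_n}(u_{n+1}).
\end{equation}
Products and powers of the maps $f_a$ denote compositions.

The first lemma is a metric form of the consequence of the Morse--Hedlund
theorem used in \cite[Lemma~2]{D2} and \cite[Lemma~2.1]{LZ1}. In this form it
has a direct proof.

\begin{lemma}\label{l:close}
For all $\eps>0$ and $N\ge0$, there are $m,n\ge N$ such that $s_m\neq s_n$ and
$|u_{m+1}-u_{n+1}|<\eps$.
\end{lemma}

\begin{proof}
Cover the range of $(u_n)$ by $M$ intervals of length less than $\eps$. Among
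any $M+1$ consecutive terms, two lie in the same interval. Hence, for some
$l\in\{1,\dots,M\}$, the differences $d_n=u_{n+l}-u_n$ satisfy $|d_n|<\eps$
infinitely often. Suppose the lemma fails. If $n\ge N$ and $|d_{n+1}|<\eps$,
then $s_{n+l}=s_n$, and so $|d_n|=r|d_{n+1}|<\eps$ by \eqref{eq:rec}. Downward
induction from arbitrarily large indices gives $s_{n+l}=s_n$ for all $n\ge N$,
contrary to the hypothesis on $S$.
\end{proof}

\begin{lemma}\label{l:between}
Let $a,b\in\Z$, $w\in\R$, and $j\ge1$. Any interval containing $f_a(w)$ and
$f_af_b^j(w)$ also contains $f_af_b^2(w)$.
\end{lemma}

\begin{proof}
Let $c=b/(1+r)$ be the fixed point of $f_b$. For $k\ge0$, the number
$f_af_b^k(w)=f_a\bigl(c+(-r)^k(w-c)\bigr)$ is an affine function of $(-r)^k$,
and $(-r)^j\le(-r)^2\le(-r)^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Put $A=\inf_nu_n$ and $B=\sup_nu_n$. Every tail of $S$ satisfies the
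hypotheses of the theorem, so \eqref{eq:2} will follow once we show that
$B-A\ge1+r-r^2$.

We first reduce to two letters, following \cite{LZ1}. Let $\mu$ and $\nu$ be
the largest and smallest values of $S$. As $S$ is not ultimately constant,
there are indices $h,k$ with $s_h=\mu$, $s_{h+1}\le\mu-1$ and $s_k=\nu$,
$s_{k+1}\ge\nu+1$. The identity $u_i-r^2u_{i+2}=s_i-rs_{i+1}$ for $i=h,k$
gives
\[
(1+r^2)(B-A)\ge(s_h-rs_{h+1})-(s_k-rs_{k+1})\ge(1-r)(\mu-\nu)+2r.
\]
If $\mu-\nu\ge2$, the right-hand side is at least $2$, and we are done because
\[
(1+r^2)(1+r-r^2)=2-(1-r)(1-r^3)<2.
\]

We may thus assume that $S$ takes exactly two values. Choose $N$ such that
both occur among $s_0,\dots,s_{N-1}$. Given $\eps>0$, take $m,n\ge N$ as in
Lemma~\ref{l:close} and put
\[
a=s_m,\quad b=s_n,\quad v=u_{m+1},\quad w=u_{n+1},\quad I=[A-\eps,B+\eps].
\]
The point $f_a(w)$ is within $\eps$ of $f_a(v)=u_m$, so it lies in $I$. Let
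$n-j$ be the last index before $n$ at which $S$ takes the value $a$. Then
$j\ge1$ and $s_{n-j+1}=\dots=s_n=b$, so $f_af_b^j(w)=u_{n-j}$ lies in $I$ too.
By Lemma~\ref{l:between},
\[
f_af_b^2(w)=a-(r-r^2)b-r^3w\in I.
\]
Exchanging the roles of $m$ and $n$, we also get
\[
f_bf_a^2(v)=b-(r-r^2)a-r^3v\in I.
\]
Since $|a-b|=1$ and $|w-v|<\eps$, subtraction yields
\[
B-A+2\eps\ge\bigl|(a-b)(1+r-r^2)-r^3(w-v)\bigr|\ge1+r-r^2-\eps.
\]
Letting $\eps\to0$ proves \eqref{eq:2}.

It remains to exhibit a case of equality; this is not needed for
Theorem~\ref{t:1}. As in \cite[Section~4]{LZ2}, we double a Sturmian word and
treat even and odd shifts separately. Fix an irrational $\theta\in(0,1)$ and
set
\[
s_{2n}=s_{2n+1}=t_n=\lfloor(n+1)\theta\rfloor-\lfloor n\theta\rfloor\in\{0,1\}.
\]
The letter $1$ has irrational frequency $\theta$, so $S$ is not ultimately
periodic. For any $0<r<1$ we have
\[
u_{2n}=(1-r)\sum_{i\ge0}t_{n+i}r^{2i}\in\Bigl[0,\frac1{1+r}\Bigr],
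\qquad u_{2n+1}=t_n-ru_{2n+2}.
\]
Summation by parts gives
\[
u_{2n}=(1-r)(1-r^2)\sum_{k\ge1}
\bigl(\lfloor(n+k)\theta\rfloor-\lfloor n\theta\rfloor\bigr)r^{2k-2}.
\]
Whatever $n$ is, the $k$th coefficient in this sum equals
$\lfloor k\theta\rfloor$ or $\lfloor k\theta\rfloor+1$. Hence two terms of
$(u_n)$ of even index differ by at most $1-r$, and therefore two terms of odd
index differ by at most $1+r(1-r)$. Finally, $u_{2n+1}\le0$ when $t_n=0$, and
$u_{2n+1}\ge1/(1+r)$ when $t_n=1$. Both cases occur, so every term of even
index lies between two terms of odd index. Thus $B-A\le1+r-r^2$, and
\eqref{eq:2} is an equality.
\end{proof}

\section{Proof of Theorem \ref{t:1}}

The passage to fractional parts is that of \cite[Section~3]{LZ1}, which builds
on \cite{D1,D2}. Write $\alpha=-p/q$ and
\[
x_n=\lfloor\xi\alpha^n+\eta\rfloor,\qquad
y_n=\xi\alpha^n-x_n=\{\xi\alpha^n+\eta\}-\eta.
\]
The sequence $(y_n)$ is bounded and $p+q\alpha=0$, so
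\[
s_n=p(y_n+ry_{n+1})=-px_n-qx_{n+1}
\]
defines a bounded integer sequence $S$. The series for $u_n$ telescopes:
\begin{equation}\label{eq:tel}
u_n=p\sum_{i\ge0}\bigl((-r)^iy_{n+i}-(-r)^{i+1}y_{n+i+1}\bigr)=py_n.
\end{equation}

Statements like the next one go back to Dubickas and Novikas
\cite[Lemma~2]{DN}; see also \cite[Lemma~1]{D2}. Here it can be read off from
\eqref{eq:tel}.

\begin{lemma}\label{l:ap}
Under the hypotheses of Theorem~\ref{t:1}, no tail of $S$ is periodic.
\end{lemma}

\begin{proof}
If $S$ has period $l\ge1$ from the index $N$ on, then so does $(y_n)$, by
\eqref{eq:tel}. Hence
\[
\xi(\alpha^l-1)\alpha^n=x_{n+l}-x_n\in\Z\qquad(n\ge N).
\]
This forces $\xi$ to be rational. It also shows that the nonzero integer
$\xi(\alpha^l-1)\alpha^N$ is divisible by every power of the reduced
denominator of $\alpha$, so that $q$ divides $p$. The hypotheses exclude this
combination.
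\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
By Lemma~\ref{l:ap}, Theorem~\ref{t:2} applies to $S$. By \eqref{eq:tel}, we
have $u_n/p=\{\xi(-p/q)^n+\eta\}-\eta$, so dividing \eqref{eq:2} by $p$ gives
\eqref{eq:1}.
\end{proof}

\end{document}
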